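\documentclass[a4paper, 12pt]{amsart}

\usepackage[a4paper, margin=2cm]{geometry}
\usepackage{amsmath, amssymb, enumitem, hyperref}

\newtheorem{customthm}{Theorem}
\newenvironment{numthm}[1]{\renewcommand\thecustomthm{#1}\customthm}{\endcustomthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{cl}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\emp}{\varnothing}
\newcommand{\Fr}{Fra\"{i}ss\'{e} }
\def\ind{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}
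\newcommand{\nind}{\not\ind}
\setlist[enumerate]{label=(\roman*)}

\title[Uniquely extensive embeddings and stationary independence]{Uniquely extensive embeddings into structures with a stationary independence relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a primitive \Fr structure with a stationary independence relation satisfying the intersection axiom. We give two general conditions under which an infinite structure $A$ embeds into $M$ so that every automorphism of the image extends uniquely to $M$. In fact any closed subgroup of $\Aut(A)$ can be made the full stabiliser of the image. This unifies the known theorems for free amalgamation structures and for the generic poset. It also settles the problem for the primitive $3$-constrained metrically homogeneous graphs of finite diameter and for the rational Urysohn sphere. In contrast, unique extension fails for the generic pocset.
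\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a \emph{\Fr structure}, that is, a countably infinite ultrahomogeneous structure, and let $A$ be an infinite structure embeddable in $M$. Following \cite{KSW25a}, an embedding $f : A \to M$ is \emph{uniquely extensive} if every automorphism of $f(A)$ has exactly one extension to an automorphism of $M$. We call $M$ \emph{uniquely extensible} if every such $A$ has a uniquely extensive embedding. More generally, given a closed subgroup $G \leq \Aut(A)$, we say that $f$ \emph{realises} $G$ if the setwise stabiliser of $f(A)$ in $\Aut(M)$ acts faithfully on $f(A)$ and induces exactly $G$. So $f$ is uniquely extensive if and only if it realises $\Aut(A)$.

For the existence of extensions there is a general theorem. M\"{u}ller \cite{Mul16} showed that if $M$ has a \emph{stationary independence relation} (SIR) in the sense of Tent and Ziegler \cite{TZ13}, then $A$ can be embedded so that the action of $\Aut(A)$ extends to $M$. Uniqueness has so far been proved one family at a time. It is known for the random graph \cite{Hen71, MW92}, the random tournament \cite{Jal07}, the generic $K_n$-free graphs \cite{BJ12}, non-trivial transitive free amalgamation structures in finite languages \cite{Bil12}, the generic ordered graph \cite{KSW25b} and the generic poset \cite{KSW25a}. Melleray \cite{Mel06} proved an analogue for the complete Urysohn space. In \cite{KSW25a}, Kwiatkowska, Sullivan and Winkel raise the question of whether a SIR suffices for unique extensibility, apart from degenerate examples such as a disjoint union of cliques. They also suggest that a result for a broad class of structures may need new methods.

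We prove such a result. It concerns SIRs which satisfy the \emph{intersection axiom}
\[ X \ind_B B' \ \text{ and } \ X \ind_{B'} B \quad\Longrightarrow\quad X \ind_{B \cap B'} B \cup B'. \tag{Int} \]
This is automatic when $M$ is $\omega$-categorical with no algebraicity and weakly eliminates imaginaries (Remark \ref{r:wei}). A SIR is \emph{perfectly trivial} if enlarging the base preserves independence. It is \emph{loose} if, roughly, a generic point can be made to depend on distant points without disturbing anything else (Definition \ref{d:loose}). The type of a point $s$ over $A$ is \emph{finitely based} if $s \ind_F A$ for some finite $F \sub A$. A \emph{pure set} is a structure whose automorphism group is the full symmetric group.

\begin{numthm}{\ref{t:main}}
Let $M$ be a primitive relational \Fr structure, not a pure set, with a SIR satisfying \textup{(Int)}. Let $A$ be an infinite structure embeddable in $M$, and let $G \leq \Aut(A)$ be closed. Suppose that one of the following holds:
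\begin{enumerate}[label=(\alph*)]
\item the SIR is loose;
\item the language is finite and binary, the SIR is perfectly trivial, and some open subgroup of $G$ fixes the type of a one-point extension of $A$ which is not finitely based.
\end{enumerate}
Then $G$ is realised by an embedding $A \to M$ with coinfinite image. There are $2^{\aleph_0}$ such embeddings whose images are pairwise non-conjugate under $\Aut(M)$.
\end{numthm}

Condition (a) does not mention $A$ or $G$. In the setting of (b), the required type exists whenever $G$ is countable or $A$ is not locally finite (Proposition \ref{p:types}). We deduce the following.

\begin{cor} \label{c:list}
The following structures are uniquely extensible:
\begin{enumerate}
\item every transitive free amalgamation structure in a countable relational language, other than a pure set;
\item the rational Urysohn sphere;
\item every transitive relational \Fr structure with a bounded $1$-supported metric-like SIR in the sense of \cite{EHKLZ21}, in particular every primitive $3$-constrained metrically homogeneous graph of finite diameter in Cherlin's catalogue;
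\item the generic poset.
\end{enumerate}
In each of them, every closed subgroup of $\Aut(A)$ is realised, for every infinite $A$.
\end{cor}

Unique extensibility in (i) for finite languages is Bilge's theorem, and in (iv) it is the theorem of \cite{KSW25a}. To our knowledge (ii), (iii) and the case of infinite languages in (i) are new.

If we stabilise an auxiliary set instead of the copy of $A$, then neither (a) nor (b) is needed (Theorem \ref{t:subset}). In particular, every closed subgroup of $S_\infty$ is isomorphic to the stabiliser of a subset of $M$. This was proved for the random graph in \cite{MW92}, and subsets with trivial stabiliser were found in many homogeneous structures in \cite{LNS10}.

Finally, a SIR alone is not enough even for a close relative of the generic poset. A \emph{pocset} is a poset with an order-reversing involution $*$ such that $x$ and $x^*$ are always distinct and incomparable.

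\begin{numthm}{\ref{t:pocset}}
The \Fr limit of the finite pocsets has a SIR, but is not uniquely extensible.
\end{numthm}

\subsection*{Comparison with previous results}

The proofs in \cite{Hen71, BJ12} build $M$ in layers, and recognise the layer of a point from its relations to $A$, or to $A$ together with a rigid auxiliary set. In a poset this fails, since transitivity forces other points to copy those relations. The solution in \cite{KSW25a} is to attach an antichain realising an invariant limit type, to recognise it as the set of minimal realisations of that type, and to tell points apart by the moieties of the antichain lying below them.

We borrow three ideas. As in \cite{KSW25a}, we add one $G$-orbit of configurations at a time. In case (a) we recognise certain points by their type over $A$, as Henson does. In case (b) we use an abstract form of the minimality argument of \cite{KSW25a}. Also, looseness was suggested by the ``almost free'' pairs of \cite{EHKLZ21}, while (Int) and the graphs of Section \ref{s:ind} come from the theory of conditional independence \cite{Pea88}.

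The new ingredient is the way points are told apart. We make no attempt to give them different types over a distinguished set. Instead we recover them as the \emph{centres} of infinite independent sequences. By (Int), a centre is canonical, so it cannot be imitated by the witnesses we are later forced to add.

\subsection*{Structure of the paper and general proof outline}

Section \ref{s:ind} sets up independence over $A$. In Section \ref{s:trees} we attach to a finite set $X$ an infinitely branching tree of finite height, whose leaves will be \emph{marked}. Each tree carries a finite \emph{label}, whose size serves as its name. Section \ref{s:loose} treats loose relations. In Section \ref{s: main} we build a copy of $M$ on which $G$ acts, attaching trees to all finite sets of unmarked points outside $A$. The marked points determine the labels, each label determines the leaves of its tree, and repeatedly taking centres leads from the leaves back to $X$. So an automorphism preserving $A$ and the marked points lies in $G$. Conditions (a) and (b) serve to make the marked points recognisable from $A$. Section \ref{s:ex} contains the applications and Section \ref{s:poc} the counterexample.

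\subsection*{Future directions}

We do not know whether (a) and (b) can be omitted from Theorem \ref{t:main}. The example of Theorem \ref{t:pocset} does not decide this, as it is imprimitive. For perfectly trivial SIRs in finite binary languages, only the case of locally finite $A$ and uncountable $G$ remains open.

\section{Independence and supports} \label{s:ind}

Until the end of Section \ref{s:ex}, $M$ is a \Fr structure in a countable relational language, and a \emph{structure} is a countable structure embeddable in $M$. Types are quantifier-free. Juxtaposition of sets and points denotes union.

\begin{defn}
A \emph{SIR} is an $\Aut(M)$-invariant relation $X \ind_C Y$ on finite subsets of $M$ satisfying:
\begin{itemize}
\item \emph{symmetry:} $X \ind_C Y$ implies $Y \ind_C X$;
\item \emph{transitivity:} $X \ind_C YZ$ if and only if $X \ind_C Y$ and $X \ind_{CY} Z$;
\item \emph{existence:} for all $X, Y, C$, some realisation $X'$ of $\tp(X/C)$ satisfies $X' \ind_C Y$;
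\item \emph{stationarity:} if $X \ind_C Y$, then $\tp(X/CY)$ is determined by $\tp(X/C)$.
\end{itemize}
It is \emph{perfectly trivial} if $X \ind_C Y$ implies $X \ind_{C'} Y$ for all finite $C' \supseteq C$.
\end{defn}

By invariance, $\ind$ makes sense in every structure. We omit an empty base $C$. If $X$ or $Y$ is infinite, then $X \ind_C Y$ means that this holds for all their finite subsets. We use symmetry and transitivity without comment, often in this form: if $X \ind_C Y$ and $C \sub C' \sub CY$, then $X \ind_{C'} Y$.

\textbf{Until the end of Section \ref{s: main}, we assume that $M$ is primitive and not a pure set, and that $\ind$ is a SIR satisfying (Int).}

It follows that $X \ind_C Y$ implies $X \cap Y \sub C$. Indeed, suppose that $x \ind_C x$ with $x \notin C$. As $x \ind_x C$, (Int) gives $x \ind x$, and hence $x \ind xy$ for every $y$. Stationarity then gives $y = x$ for every $y$, which is absurd.

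\begin{rem} \label{r:wei}
Suppose that for all finite $B, B'$, the pointwise stabilisers of $B$ and $B'$ generate that of $C = B \cap B'$. This is so if $M$ is $\omega$-categorical, has no algebraicity and weakly eliminates imaginaries. Then every SIR satisfies (Int). For if $X \ind_B B'$ and $X \ind_{B'} B$, then the independent extension of $\tp(X/BB')$ to $M$ is invariant over $B$ and over $B'$, and hence over $C$. Let $B''$ realise $\tp(B/C)$ with $B'' \ind_C B$, and let $X'$ realise this extension over $BB'B''$. Then $X' \ind_C B''$, so $X' \ind_C B$ by invariance, and therefore $X \ind_C BB'$.
\end{rem}

\begin{defn}
Let $A$ be a structure, possibly empty. An \emph{$A$-structure} is a structure containing $A$. For finite $X, Y, C$ in an $A$-structure, write $X \ind^A_C Y$ if $X \ind_{FC} Y$ for all sufficiently large finite $F \sub A$. We extend this to infinite $X, Y$ as before. An $A$-structure is \emph{finitely based} if each finite subset $X$ satisfies $X \ind_F A$ for some finite $F \sub A$.
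\end{defn}

The relation $\ind^A$ inherits symmetry, transitivity, (Int) and stationarity (for types over $AC$). It is preserved by isomorphisms mapping $A$ onto $A$. For $A = \emp$ it equals $\ind$.

\begin{lem} \label{l:cancel} \hfill
\begin{enumerate}
\item If $U \ind_C E$ and $U \ind_{CV} E$, then $U \ind_C V \iff U \ind_{CE} V$.
\item If $F \sub A$ is finite and $UVC \ind_F A$, then $U \ind^A_C V \iff U \ind_{FC} V$.
\item If $Z \ind^A_X N$ and $Z \ind_{FX} A$ with $F \sub A$ finite, then $Z \ind_{FX} AN$.
\end{enumerate}
\end{lem}
\begin{proof}
In (i), both sides are equivalent to $U \ind_C VE$. For (ii), apply (i) over $FC$ with $E \sub A$. Part (iii) is transitivity.
\end{proof}

Existence can fail for $\ind^A$, but it holds in two situations.

\begin{lem} \label{l:amalg}
Let $N$ be an $A$-structure. For $i$ in a countable set, let $X_i \sub N \sm A$ be finite and let $AX_i\Gamma_i$ be an $A$-structure agreeing with $N$ on $AX_i$, where the $\Gamma_i$ are disjoint from $N$ and from each other. Suppose that either
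\begin{itemize}
\item[$(\alpha)$] all these $A$-structures are finitely based, or
\item[$(\beta)$] the language is finite and binary, and $\ind$ is perfectly trivial.
\end{itemize}
Then there is a unique structure $N'$ on $N \cup \bigcup_i \Gamma_i$ extending the given ones such that $\Gamma_i \ind^A_{X_i} N' \sm \Gamma_i$ for all $i$. In case $(\alpha)$, it is finitely based.
\end{lem}
\begin{proof}
Uniqueness follows from stationarity. For existence, suppose first that there is a single set $\Gamma$, attached over $X$, and that $\Gamma$ and $Y = N \sm A$ are finite.

In case $(\alpha)$, choose a finite $F \sub A$ with $Y \ind_F A$ and $X\Gamma \ind_F A$. Amalgamate $FX\Gamma$ and $FY$ independently over $FX$, and amalgamate the result independently with $A$ over $F$. This extends the given structures by stationarity, and Lemma \ref{l:cancel}(ii) applies.

In case $(\beta)$, for each finite $F \sub A$ the independent amalgam over $FX$ prescribes the relations between $\Gamma$ and $Y \sm X$. There are finitely many possible prescriptions, so one occurs for cofinally many $F$. As the language is binary, it defines a structure on $AY\Gamma$. In it $\Gamma \ind_{FX} Y$ holds for some $F$, and hence for all larger $F$.

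By uniqueness these amalgams are compatible, so taking unions removes the finiteness assumptions. Finally, add the $\Gamma_i$ one at a time. By transitivity, each addition preserves the independence of the earlier ones.
\end{proof}

We call $N'$ the \emph{amalgam over $A$}. Taking $\emp$ in place of $A$, so that $(\alpha)$ holds trivially, gives the \emph{absolute amalgam}.

Let $X$ be finite, and suppose that $X \ind_C D$ for some finite $C \sub D$. If $C$ and $C'$ both have this property, then by (Int) so does $C \cap C'$. So there is a least such $C$, the \emph{support} $\supp(X/D)$. Transitivity gives
\begin{equation} \label{e:supp}
\supp(X/D') \sub D \sub D' \quad\Longrightarrow\quad \supp(X/D) = \supp(X/D').
\end{equation}
For $D$ disjoint from $A$ we define $\supp^A(X/D)$ in the same way using $\ind^A$, and \eqref{e:supp} holds for it too.

\begin{defn}
Distinct points $y, y'$ of a finite set $Y$ are \emph{adjacent in $Y$} if $y \nind_{Y \sm yy'} y'$. This is a symmetric relation, and the set of neighbours of $y$ is $\supp(y / Y \sm y)$. For $Y$ disjoint from $A$, we define \emph{$A$-adjacency} in the same way using $\ind^A$.
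\end{defn}

\begin{lem} \label{l:nbrs}
Let $Z, R$ be disjoint finite sets, let $C \sub R$ and let $z \in Z$.
\begin{enumerate}
\item If $Z \ind_C R$, then $z$ has the same neighbours in $ZR$ as in $ZC$. The same holds for $\ind^A$ and $A$-neighbours.
\item If $ZR$ is disjoint from $A$ and $Z \ind_C AR$, then the $A$-neighbours of $z$ in $ZR$ are its neighbours in $ZC$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), we have $z \ind_{(Z \sm z)C} R$, so \eqref{e:supp} applies. For (ii), apply (i) with $FR$ in place of $R$, for each finite $F \sub A$.
\end{proof}

\section{Patterns and trees} \label{s:trees}

The next lemma is our main use of primitivity.

\begin{lem} \label{l:links} \hfill
\begin{enumerate}
\item For each $s \in M$ there are arbitrarily large finite sets $T \not\ni s$ with $\supp(s/T) = T$.
\item Any two distinct points of $M$ are joined by a path of length at least $2$ in the adjacency graph of some finite set.
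\end{enumerate}
\end{lem}
\begin{proof}
If no finite set had an edge, then each point would be independent from every finite set not containing it, and by stationarity $M$ would be a pure set. So let $s, y$ be adjacent in some finite set $Y$. Form the absolute amalgam $Y'$ of $n \geq 2$ copies $y_1, \dots, y_n$ of $y$ over $Y \sm y$. By Lemma \ref{l:nbrs}, each $y_i$ is adjacent to $s$ in $Y'$. The set $T = \supp(s/Y' \sm s)$ has at least $n$ points, and $\supp(s/T) = T$ by \eqref{e:supp}. As $M$ is transitive, this proves (i).

Write $x \approx x'$ if $x = x'$ or if $x, x'$ are joined as in (ii). This relation is invariant and symmetric, and $y_1 \approx y_2$. Suppose that $x \approx x' \approx x''$, with the three points distinct. Amalgamate copies of the two witnessing sets with $xx'x''$, over $xx'$ and $x'x''$ respectively. Each edge of either path has an endpoint outside $xx'x''$, so it survives by Lemma \ref{l:nbrs}. Thus $x \approx x''$. By primitivity, $\approx$ is the universal relation.
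\end{proof}

\begin{defn}
Let $AX$ be an $A$-structure, with $X$ finite and disjoint from $A$. A \emph{pattern over $X$} is an extension $AY$ of $AX$, where $Y = X \sqcup T \sqcup \{v_1, \dots, v_m\}$ with $T$ finite and non-empty and $m \geq 1$, which satisfies the conditions below. Write $Y_j = XTv_1 \cdots v_j$ and $S_j = \supp^A(v_j / Y_{j-1})$.
\begin{itemize}
\item[(P1)] $Tv_m \ind^A X$.
\item[(P2)] $T \sub \supp^A(v_m / Y_j)$ for $0 \leq j < m$.
\item[(P3)] Every point of $X$ is an \emph{ancestor}. Here the ancestors form the least set which contains $v_m$ and includes $S_j$ whenever it contains $v_j$.
\end{itemize}
We call $T$ the \emph{label}. By (P1) and (P2), we have $\supp^A(v_m / Y_0) = T$.
\end{defn}

\begin{lem} \label{l:pattern}
Let $AX$ be as above and let $As$ be a one-point extension of $A$, and suppose that $(\alpha)$ or $(\beta)$ of Lemma \ref{l:amalg} holds. Let $T \neq \emp$ be as in Lemma \ref{l:links}(i). Then there is a pattern $AY$ over $X$ with label $T$, with $v_m = s$ and with $Y \ind_{Xs} A$.
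\end{lem}
\begin{proof}
Amalgamate $AX$ and $As$ over $A$, so that $s \ind^A X$. For each $x \in X$, take a finite set $Z_x xs$ containing a path of length at least $2$ from $x$ to $s$. Form the absolute amalgam of $AXs$ with each $Z_x$ over $xs$ and with $T$ over $s$. Call the result $AY$. Then $Y \ind_{Xs} A$.

As $T \ind_s AX$ and $s \ind^A X$, we have (P1). If $T \sub D \sub Y \sm s$, then by Lemma \ref{l:nbrs}(ii) each point of $T$ is $A$-adjacent to $s$ in $Ds$. This gives (P2) for any enumeration of $Y \sm XT$ ending in $s$. By the same lemma, each of the chosen paths is a path for $A$-adjacency in $Y$.

We choose the enumeration backwards from $v_m = s$. Suppose that $Z = \{v_j, \dots, v_m\}$ has been chosen and consists of ancestors. Put $R = Y \sm Z$ and $C = R \cap (S_j \cup \dots \cup S_m)$. We maintain the condition $Z \ind^A_C R$, which is clear for $j = m$. If $C \not\sub XT$, choose $v = v_{j-1}$ in $C \sm XT$. The new set $C$ is $C' = (C \sm v) \cup S_{j-1}$. We have $v \ind^A_{C'} R \sm v$ and $Z \ind^A_{C'v} R \sm v$, so the condition persists.

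Eventually $C \sub XT$. By Lemma \ref{l:nbrs}(i), no point of $Z$ is $A$-adjacent to a point of $R \sm C$. So the path from $s$ to $x \in X$ first leaves $Z$ at a point of $C$. The interior of this path misses $XT$, so that point is $x$. Thus $X \sub C$, which gives (P3). Enumerate the remaining points arbitrarily.
\end{proof}

\begin{defn} \label{d:tree}
Let $AY$ be a pattern, and suppose that $(\alpha)$ or $(\beta)$ holds. Put $\Delta_m = AY_m$. For $j = m-1, \dots, 0$, let $\Delta_j$ be the amalgam over $A$ of $AY_j$ with countably infinitely many copies of $\Delta_{j+1} \sm AY_j$, each attached over $Y_j$. The \emph{tree} of the pattern is $\Gamma = \Delta_0 \sm AX$.

So $\Gamma$ consists of $T$ and of one point $y_\nu$ for each sequence $\nu$ of natural numbers of length $1 \leq |\nu| \leq m$. We call $|\nu|$ the \emph{level} of $y_\nu$, and the points of level $m$ are the \emph{leaves}. For $0 \leq |\nu| \leq m$, the \emph{branch}
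\[ Y_\nu = XT \cup \{y_\mu \mid \mu \text{ is a non-empty initial segment of } \nu\} \]
is a copy of $Y_{|\nu|}$ over $AXT$. We write $\Gamma_\nu$ for the set of $y_\mu$ such that $\mu$ extends or equals $\nu$.
\end{defn}

Suppose that $AX\Gamma$ lies in a structure $N'$ with $\Gamma \ind^A_X N' \sm \Gamma$. Then
\begin{equation} \label{e:subtree}
\Gamma_{\nu n} \ind^A_{Y_\nu} N' \sm \Gamma_{\nu n} \qquad \text{for } |\nu| < m \text{ and } n < \omega.
\end{equation}
Indeed, by induction on $|\nu|$ the union of the sets $\Gamma_{\nu n}$ is independent over $Y_\nu$ from its complement, and by construction each of them is independent over $Y_\nu$ from the others. Also, (P1) gives
\begin{equation} \label{e:leaf}
wT \ind^A N' \sm \Gamma \qquad \text{for each leaf } w.
\end{equation}

\section{Loose independence relations} \label{s:loose}

\begin{defn} \label{d:loose}
We call $\ind$ \emph{loose} if there is $k \geq 1$ with the following property. Let $F \sub D$ be finite, let $y \notin D$, and let $E$ be a set of $k$ points disjoint from $Dy$, such that $y \ind F$ and $Dy \ind_F E$. Then there is a structure on $DyE$ which agrees with the given one on $Dy$ and on $DE$, and in which
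\[ y \nind FE \qquad\text{and}\qquad D \ind_{Fy} E. \]
\end{defn}

In the generic triangle-free graph, for example, we take $k = 1$ and add an edge from $y$ to $E$.

\begin{lem} \label{l:adjust}
Suppose that $\ind$ is loose and $A$ is infinite. Let $AY$ be finitely based, with $Y$ finite and disjoint from $A$. Let $Z \sub Y$ and let $F_0 \sub A$ be finite. Then there is a new finitely based structure on $AY$ such that:
\begin{enumerate}
\item the structures on $A \cup (Y \sm Z)$ and on $F_0Y$ are unchanged;
\item the relation $\ind^A$ on subsets of $Y$ is unchanged;
\item the new set $\supp(Y/A)$ contains the old one;
\item $y \nind A$ for all $y \in Z$.
\end{enumerate}
\end{lem}
\begin{proof}
It suffices to treat a single $y \in Z$ with $y \ind A$ while leaving $AY'$ unchanged, where $Y' = Y \sm y$. Choose a finite $F$ with $F_0 \sub F \sub A$ and $Y \ind_F A$. Put $D = FY'$, and choose $k$ points $E \sub A \sm F$. Change the structure on $DyE$ as in Definition \ref{d:loose}, and extend it to $AY$ by requiring $Y \ind_{FE} A$. Then $y \nind A$. We still have $D \ind_F E$, so $D \ind_F A$ and $AY'$ is unchanged. This gives (i).

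For (ii), let $U, V, C \sub Y$ be disjoint. By symmetry, we may assume that $y \notin U$. In the new structure we have both $D \ind_F E$ and $D \ind_{Fy} E$, so $U \ind_{FC} E$ and $U \ind_{FCV} E$. By Lemma \ref{l:cancel}(i), $U \ind_{FEC} V$ is equivalent to $U \ind_{FC} V$. By Lemma \ref{l:cancel}(ii), these are the new and old meanings of $U \ind^A_C V$.

For (iii), suppose that $a \in F$ is not in the new support. Then $Y' \ind_{(FE \sm a)y} a$ and $Y' \ind_{Fy} E$, so (Int) gives $Y' \ind_{(F \sm a)y} a$. As $y \ind F$, we obtain $Y \ind_{F \sm a} a$. The structure on $FY$ is unchanged, so $a$ is not in the old support.
\end{proof}

\section{The main construction} \label{s: main}

We prove the following two theorems together. The standing assumptions of Section \ref{s:ind} remain in force.

\begin{thm} \label{t:main}
Let $A$ be an infinite structure and let $G \leq \Aut(A)$ be closed. Suppose that
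\begin{enumerate}[label=(\alph*)]
\item $\ind$ is loose, or
\item the language is finite and binary, $\ind$ is perfectly trivial, and some open subgroup of $G$ fixes the type $q$ of a one-point extension of $A$ which is not finitely based.
\end{enumerate}
Then $G$ is realised by $2^{\aleph_0}$ embeddings $A \to M$ whose images are coinfinite and pairwise non-conjugate under $\Aut(M)$.
\end{thm}

\begin{thm} \label{t:subset}
Let $N_0$ be any structure and let $G \leq \Aut(N_0)$ be closed. There are a copy of $N_0$ in $M$ and a set $W \sub M \sm N_0$ such that the setwise stabiliser of $W$ in $\Aut(M)$ preserves $N_0$, acts faithfully on it and induces $G$.
\end{thm}

Taking for $N_0$ the absolute amalgam of infinitely many points over $\emp$, so that $\Aut(N_0) = \Sym(N_0)$, we obtain every closed subgroup of $S_\infty$.

In cases (a) and (b) we put $N_0 = A$. We refer to the setting of Theorem \ref{t:subset} as case (c), and there we put $A = \emp$. In cases (a) and (c), let $q$ be the type over $A$ of a point independent from $A$. In these two cases all our $A$-structures will be finitely based, so Lemma \ref{l:amalg} is available throughout.

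\subsection{The chain}

A \emph{$G$-structure} is a structure containing $N_0$, with an action of $G$ by automorphisms which extends the action on $N_0$ and has open point stabilisers.

Let $N$ be a $G$-structure, let $X \sub N \sm A$ be finite, and let $AX\Gamma$ be an extension of $AX$. Suppose that $H \leq G$ is open and fixes $X$ pointwise, and that for each $g \in H$ the map which is $g$ on $A$ and the identity on $X\Gamma$ is an automorphism of $AX\Gamma$. For each of the countably many cosets $gH$, take a copy $g\Gamma$ of $\Gamma$, with the structure on $A \cup gX \cup g\Gamma$ transported by $g$. Form the amalgam over $A$ of $N$ with these copies. By uniqueness in Lemma \ref{l:amalg}, this is a $G$-structure, with $G$ permuting the copies. Distinct points of $\Gamma$ lie in distinct $G$-orbits. We say that we have \emph{attached $\Gamma$ over $X$}.

We build a chain of $G$-structures $N_0 \sub N_1 \sub \cdots$ using two kinds of step.

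\begin{itemize}
\item \emph{Extension steps.} We are given a finite $D \sub N_k$ and a finite extension $DZ$ of $D$. Put $X = D \sm A$, and give $AXZ$ the structure with $Z \ind_D AX$. In case (a), modify this by Lemma \ref{l:adjust}, with $Y = XZ$ and $F_0 = D \cap A$. Attach $Z$ over $X$.
\item \emph{Tree steps.} We are given a finite set $X \sub N_k \sm A$ of unmarked points. Take a pattern $AY$ over $X$ from Lemma \ref{l:pattern}, with $s$ realising $q$ and with a label larger than all labels used so far. In case (a), modify it by Lemma \ref{l:adjust} with $Z = Y \sm Xs$; it remains a pattern by part (ii) of that lemma. Attach its tree $\Gamma$ over $X$, and \emph{mark} the leaves of all the copies $g\Gamma$.
\end{itemize}
No other points are marked. From now on, each copy $g\Gamma$ is called a \emph{tree}, with label $gT$.

We check that a suitable $H$ exists. In cases (a) and (c), choose a finite $F \sub A$ with $Y \ind_F A$, where $Y = XZ$ in an extension step, and let $H$ be the pointwise stabiliser of $FX$. In case (b), let $H$ be the stabiliser of $q$ intersected with the pointwise stabiliser of $D$ or $X$, according to the kind of step. By stationarity, $H$ has the required property for $AXZ$ or for the pattern. Uniqueness in Lemma \ref{l:amalg} transfers it from the pattern to the tree.

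There are only countably many possible tasks, so we can schedule each of them infinitely often. Let $P = \bigcup_k N_k$, and let $W$ be the set of marked points. The extension steps ensure that $P \cong M$. The group $G$ acts faithfully on $P$ and preserves $A$ and $W$.

\begin{lem} \label{l:closed}
For each finite $D \sub P$ and each $k$, there is a finite $C \sub N_k$ with $D \ind^A_C N_k$.
\end{lem}
\begin{proof}
If $D \sub N_{k+1}$, then $D$ meets finitely many of the copies $g\Gamma$ attached at that step. Let $C$ consist of $D \cap N_k$ and the corresponding sets $gX$. The general case follows by induction and transitivity.
\end{proof}

\subsection{Centres}

\begin{defn}
Let $(z_i)_{i < \omega}$ be a sequence of distinct points of $P \sm A$. A finite set $B \sub P \sm A$ is its \emph{centre} if, for every finite $D$ with $B \sub D \sub P \sm A$, we have $\supp^A(z_i / D) = B$ for all but finitely many $i$. For $Z \sub P \sm A$, let $\cl(Z)$ be the least superset of $Z$ which includes the centre of each of its sequences that has one.
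\end{defn}

A sequence has at most one centre, and its subsequences have the same centre. Centres and $\cl$ are respected by every automorphism of $P$ which preserves $A$.

\begin{lem} \label{l:centres}
Let $\Gamma$ be a tree attached over $X$.
\begin{enumerate}
\item Let $z_i \in \Gamma_{\nu n_i}$ be points of the same level $\ell$, with the $n_i$ distinct. Then $(z_i)$ has a centre, namely the copy in $Y_\nu$ of $\supp^A(v_\ell / Y_{|\nu|})$.
\item Every sequence of distinct points of $X\Gamma$ has a subsequence as in (i).
\end{enumerate}
\end{lem}
\begin{proof}
(i): Suppose that $\Gamma$ is attached in $N_{k+1}$. Let $B$ be the stated set, so that $B = \supp^A(z_i / Y_\nu)$ for all $i$. Let $D \supseteq B$ be a finite subset of $P \sm A$. By Lemma \ref{l:closed}, there is a finite $C \sub N_{k+1}$ with $D \ind^A_C N_{k+1}$. For almost all $i$ the set $\Gamma_{\nu n_i}$ misses $C$, and then $z_i \ind^A_{Y_\nu} C$ by \eqref{e:subtree}. Also $z_i \ind^A_{Y_\nu C} D$, so $z_i \ind^A_{Y_\nu} D$. Thus $\supp^A(z_i / DY_\nu) = B$, and \eqref{e:supp} gives $\supp^A(z_i / D) = B$.

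(ii): As $XT$ is finite, we may assume that all terms have the same level $\ell$. Take $\nu$ of maximal length such that $\Gamma_\nu$ contains infinitely many terms. Then $|\nu| < \ell$, and each $\Gamma_{\nu n}$ contains only finitely many terms.
\end{proof}

\begin{lem} \label{l:recover}
The labels are exactly the minimal non-empty centres of sequences in $W$. If $\Gamma$ is a tree attached over $X$ with label $T$, then
\[ W \cap \Gamma = \{w \in W \mid w \nind^A T\} \qquad\text{and}\qquad X \sub \cl(W \cap \Gamma) \sub X\Gamma. \]
\end{lem}
\begin{proof}
We first show that for each finite $B \sub P \sm A$, only finitely many trees have a leaf $w$ with $w \nind^A B$. Let $B \sub N_l$. By \eqref{e:leaf}, trees attached after $N_l$ have no such leaf. For $k < l$, choose a finite $C \sub N_{k+1}$ with $B \ind^A_C N_{k+1}$. All but finitely many of the trees attached in $N_{k+1}$ miss $C$. A leaf $w$ of such a tree satisfies $w \ind^A C$ and $w \ind^A_C B$, so $w \ind^A B$.

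It follows that a sequence in $W$ with non-empty centre has a subsequence in a single tree. By Lemma \ref{l:centres} and (P2), its centre includes the label of that tree. Each label is itself a centre, by Lemma \ref{l:centres}(i) with $\nu$ empty and $\ell = m$. Distinct trees have disjoint labels, so the first statement follows.

A leaf $w$ of $\Gamma$ has $\supp^A(w/T) = T \neq \emp$. If $w$ is a leaf of another tree, then $w \ind^A T$: apply \eqref{e:leaf} to whichever of the two trees was attached later, or to either if they were attached together. This gives the description of $W \cap \Gamma$.

Lemma \ref{l:centres} gives $\cl(W \cap \Gamma) \sub X\Gamma$. Suppose that $\cl(W \cap \Gamma)$ contains all points of level $j$. For each $\nu$ of length $j-1$, it then includes the centre of $(y_{\nu n})_{n < \omega}$, which is the copy of $S_j$ in $Y_\nu$. So it contains every copy in $X\Gamma$ of every point of $S_j$. Starting from $j = m$, we see that it contains all copies of all ancestors. By (P3), it includes $X$.
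\end{proof}

\begin{prop} \label{p:rigid}
If $h \in \Aut(P)$ preserves $A$ and $W$ setwise, then $h \in G$.
\end{prop}
\begin{proof}
Put $U = P \sm AW$. We proceed in three steps.

\textbf{Step 1: for each finite $X \sub U$ there is $g \in G$ with $hX = gX$.}
Let $\Gamma$ be any tree, with label $T$. By Lemma \ref{l:recover}, $hT$ is a label of the same size. It therefore comes from the same step, so $hT = gT$ for some $g \in G$. By the same lemma, $h(W \cap \Gamma) = W \cap g\Gamma$.

Now take $\Gamma$ to be a tree attached to $N_k$ over $X$, where $k$ is so large that $hX \sub N_k$. Then
\[ hX \sub \cl(W \cap g\Gamma) \cap N_k \sub gX, \]
and so $hX = gX$.

In particular, $h$ preserves each $G$-orbit in $U$. We have also seen that it preserves the set of leaves added at each step. Hence $hN_k = N_k$ for all $k$.

\textbf{Step 2: for each $z \in N_k$ there is a finite $Z \sub U$ such that every automorphism of $P$ which preserves $N_k$ and fixes $Z$ pointwise fixes $z$.}
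By Lemma \ref{l:links}(i) there is a finite extension $zZ_1$ of $z$ with $Z_1 \nind z$. Identify $Z_1$ with the set attached by an extension step for it after stage $k$. By Lemma \ref{l:cancel}(iii), the finite set $S = \supp(Z_1 / N_k)$ exists.

We claim that $z \in S$. In cases (b) and (c) we have $Z_1 \ind_z N_k$, so $S = \{z\}$. In case (a) with $z \in A$, we have $S = \supp(Z_1/A)$, and Lemma \ref{l:adjust}(iii) applies. In case (a) with $z \notin A$, we have $S \sub Az$. Before the modification we had $Z_1 \ind_z A$ and $Z_1 \nind z$, so $Z_1 \nind^A z$ by (Int). This persists by Lemma \ref{l:adjust}(ii), so $S \not\sub A$. The claim follows.

By a later extension step over $S$, there is $Z_2 \sub U$ with $Z_2 \ind_z S$ and $Z_2 \nind z$. Then $\supp(Z_2/S) = \{z\}$. An automorphism which preserves $N_k$ and fixes $Z = Z_1Z_2$ pointwise must preserve $S$, and so it fixes $z$.

\textbf{Step 3: conclusion.}
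Let $D \sub N_k$ be finite. Apply Step 2 to each $z \in D$, using different extension steps throughout, and let $X$ be the union of the resulting sets. The points of $X$ lie in distinct $G$-orbits. By Step 1, there is $g \in G$ which agrees with $h$ on $X$. By Step 2, $g^{-1}h$ fixes $D$ pointwise. So $h$ agrees on each finite set with some element of $G$.

As $G$ is closed in $\Aut(N_0)$, the restriction of $h$ to $N_0$ is an element $g$ of $G$. Let $x \in P$. Its stabiliser in $G$ contains the pointwise stabiliser of some finite $F \sub N_0$. On $Fx$, the map $g^{-1}h$ agrees with an element of $G$. That element fixes $F$ pointwise, and so fixes $x$. Thus $h = g$.
\end{proof}

In case (c), this proves Theorem \ref{t:subset}.

\subsection{Recognising the marked points}

In case (a), Lemma \ref{l:adjust}(iv) gives
\[ W = \{w \in P \sm A \mid w \ind A\}. \]
In case (b), unmarked points may be forced to realise $q$, so we need a finer invariant. Call a point $w \in N \sm A$ \emph{essential in $N$} if there is no finite $D \sub N \sm w$ with $w \ind_D A$.

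\begin{lem} \label{l:essential}
In case \textup{(b)}, $W$ is the set of points which are essential in $P$.
\end{lem}
\begin{proof}
An unmarked point $y \in P \sm A$ satisfies $y \ind_D A$ for some finite $D \not\ni y$. This is clear for points added by extension steps. For points of trees it follows from the condition $Y \ind_{Xs} A$ of Lemma \ref{l:pattern}, applied to a full branch containing $y$.

For the converse, let $w$ be essential in $N$ and let $N \sub N'$. We claim that $w$ is essential in $N'$ if either of the following holds:
\begin{enumerate}[label=(\arabic*)]
\item for each finite $Z \sub N' \sm N$ there is a finite $C \sub N \sm w$ with $w \ind^A_C Z$;
\item for each finite $Z \sub N' \sm N$ there is a finite $C \sub N$ with $Z \ind_C N$.
\end{enumerate}
Suppose that $w \ind_{DZ} A$, where $D \sub N \sm w$ and $Z \sub N' \sm N$ are finite. By perfect triviality we are free to enlarge $D$. Under (1), we may thus assume that $w \ind_D Z$, and then $w \ind_D A$. Under (2), we may assume that $C \sub Dw$. Each finite $F \sub A$ then satisfies $F \ind_{Dw} Z$ and $F \ind_{DZ} w$, so $F \ind_D w$ by (Int). Either way, $w$ is not essential in $N$. This proves the claim.

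Let $w$ be a leaf added in $N_{k+1}$, in a tree attached over $X$, and let $Y$ be its branch. As $q$ is not finitely based, $w$ is essential in $Aw$. It is then essential in $AXw$ by (1), in $AY$ by (2), and in $N_{k+1}$ by (1) and \eqref{e:subtree}. Later extension steps satisfy (2), by Lemma \ref{l:cancel}(iii). Later tree steps satisfy (1), since trees are attached only over unmarked points. So $w$ is essential in every later $N_l$, and hence in $P$.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem \ref{t:main}]
In both cases, we have described $W$ in terms of $P$ and the subset $A$. So every automorphism of $P$ which preserves $A$ also preserves $W$. By Proposition \ref{p:rigid}, the setwise stabiliser of $A$ in $\Aut(P)$ is exactly $G$. As $P \cong M$ and $P \sm A$ is infinite, we obtain an embedding with coinfinite image which realises $G$.

By Lemma \ref{l:recover}, the set of sizes of labels is an isomorphism invariant of the pair $(P, A)$. Lemma \ref{l:links}(i) provides infinitely many possible sizes, and we may use any infinite subset of them. This gives $2^{\aleph_0}$ pairwise non-conjugate images.
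\end{proof}

\section{Applications} \label{s:ex}

Two tools will be useful. First, if $\ind$ is perfectly trivial, then $X \ind_C Y$ holds as soon as $x \ind_C y$ for all $x \in X$ and $y \in Y$.

Second, suppose that $x \nind_C x$ whenever $x \notin C$, and fix a finite set $F$. Given types $r = \tp(a, b/F)$ and $t = \tp(b, c/F)$ of pairs of distinct points outside $F$, realise them with $a \ind_{Fb} c$ and put $rt = \tp(a, c/F)$. This product is well defined by stationarity and associative by transitivity. If $r$ or $t$ is the type of a pair independent over $F$, then so is $rt$. We write $r^* = \tp(b, a/F)$.

\subsection{Loose examples}

We recall the definitions of \cite{EHKLZ21}. A SIR is \emph{metric-like} if it is perfectly trivial, $x \nind_C x$ whenever $x \notin C$, and every point is dependent on some other point. It is \emph{$1$-supported} if $a \ind_C b$ implies $a \ind_{C'} b$ for some $C' \sub C$ with $|C'| \leq 1$. A sequence $a_0, \dots, a_n$ of distinct points is \emph{geodesic} if $a_i \ind_{a_j} a_k$ for all $i < j < k$. The SIR is \emph{bounded} if the ends of every sufficiently long geodesic sequence are independent. It is shown in \cite[Section 4]{EHKLZ21} that the primitive $3$-constrained metrically homogeneous graphs of finite diameter in Cherlin's catalogue, viewed as metric spaces, carry a bounded $1$-supported metric-like SIR.

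\begin{prop} \label{p:loose}
Each structure in Corollary \ref{c:list}(i)--(iii) is primitive, is not a pure set, and has a loose SIR satisfying \textup{(Int)}.
\end{prop}
\begin{proof}
We use the SIR given by free amalgamation in (i), and the given one in (iii). In (ii), the distances lie in $\mathbb{Q} \cap [0,1]$, and $X \ind_C Y$ means that for all $x \in X$ and $y \in Y$, the distance $d(x,y)$ is the minimum of $1$ and the sums $d(x,c) + d(c,y)$ with $c \in C$.

In each case some disjoint sets are dependent, so $M$ is not a pure set. Suppose that an invariant equivalence relation relates two distinct points. Take a long chain of copies of this pair, each amalgamated independently over the last point of the previous one. Its ends are equivalent and independent. So all independent pairs are equivalent. Any two points are independent from a common third point, so $M$ is primitive.

(i): Suppose that $X \ind_B B'$ and $X \ind_{B'} B$. A related tuple in $XBB'$ which meets $X \sm BB'$ can meet neither $B' \sm B$ nor $B \sm B'$. This gives (Int).

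For looseness, let $k + 1 \geq 2$ be the least number of distinct entries in a non-constant related tuple. Every bijection between sets of $k$ points is then an isomorphism. Given $F, D, y, E$, make $Ey$ the set of entries of such a tuple. Amalgamate it freely with $FE$ over $E$, and amalgamate the result freely with $Dy$ over $Fy$.

(ii): Suppose that $X \ind_B B'$ and $X \ind_{B'} B$, and let $x \in X$ and $b \in BB'$ with $d(x,b) < 1$. Among the points $c \in BB'$ with $d(x,c) + d(c,b) = d(x,b)$, take one nearest to $x$. It must lie in both $B$ and $B'$, which gives (Int).

For looseness, take $k = 1$ and $E = \{a\}$. Lower $d(y,a)$ from $1$ to $1 - \varepsilon$, where $\varepsilon > 0$ is rational and smaller than every non-zero distance in $Dya$. The triangle inequality is preserved, and every path from $D \sm F$ to $a$ through $y$ has length at least $1$.

(iii): Use the product of types over $\emp$, and write $0$ for the type of an independent pair. A product of $n$ types is realised by the ends of a geodesic sequence $a_0, \dots, a_n$, so all sufficiently long products are $0$.

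Suppose that $X \ind_B B'$ and $X \ind_{B'} B$. For (Int), it suffices to show that $x \ind_{B \cap B'} b_0$ for $x \in X \sm BB'$ and $b_0 \in BB'$. We may assume that $\tp(x, b_0) \neq 0$. As long as $b_i \notin B \cap B'$, $1$-supportedness gives $b_{i+1} \in BB' \sm b_i$ with $x \ind_{b_{i+1}} b_i$. (The alternative $x \ind b_i$ would give $\tp(x,b_0) = 0$.) Since
\[ \tp(x, b_0) = \tp(x, b_i)\tp(b_i, b_{i-1}) \cdots \tp(b_1, b_0), \]
the process stops at some $b_i \in B \cap B'$. Perfect triviality and transitivity give $x \ind_{b_i} b_0$, as required.

For looseness, let $r$ be a non-zero product of maximal length, so that $rt = tr = 0$ for all $t$. Take $k = 1$ and $E = \{a\}$. Give $(y, a)$ the type $r$, and amalgamate so that $y \ind_a F$. Then $y \ind F$. Now amalgamate with $Dy$ so that $D \ind_{Fy} a$. For $c \in D \sm F$, $1$-supportedness gives $c \ind_F a$ or $c \ind_y a$. In the second case $\tp(c,a) = \tp(c,y)r = 0$, so again $c \ind_F a$. Thus $D \ind_F a$, and the structure on $Da$ is unchanged.
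\end{proof}

\subsection{Invariant types}

Call $A$ \emph{locally finite} if for each $a \in A$ there is a finite $F \sub A \sm a$ with $a \ind_F A \sm a$. For graphs with free amalgamation, this has its usual meaning.

\begin{prop} \label{p:types}
Let $M$ be primitive and not a pure set, in a finite binary language, with a perfectly trivial SIR satisfying \textup{(Int)}. Let $A$ be infinite and let $G \leq \Aut(A)$ be closed. Then condition \textup{(b)} holds if $A$ is not locally finite, or if $G$ is countable. In particular, every infinite structure has a copy in $M$ with trivial setwise stabiliser.
\end{prop}
\begin{proof}
Suppose that local finiteness fails at $a$, and put $A' = A \sm a$. By Lemma \ref{l:amalg}, there is a new point $s$ realising $\tp(a/A')$ with $s \ind^{A'} a$. By uniqueness, the stabiliser of $a$ fixes $\tp(s/A)$. If this type were finitely based, then for large finite $F \sub A'$ we would have $s \ind_F a$ and $s \ind_{Fa} A$. So $s \ind_F A'$, and hence $a \ind_F A'$, a contradiction.

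If $G$ is countable then it is discrete, so any type which is not finitely based will do. Choose distinct $a_0, a_1, \ldots \in A$ whose types converge to the type $p$ of a one-point extension of $A$. We may assume that $p$ is based on a finite set $F$. Passing to a subsequence, we may assume that each $a_i$ realises $p$ over $Fa_0 \cdots a_{i-1}$, so that $a_i \ind_F a_0 \cdots a_{i-1}$.

Choose $x_0 \neq a_0$ with $x_0 \nind a_0$ and $x_0 \ind_{a_0} F$. By (Int), $r = \tp(a_0, x_0/F)$ is dependent over $F$. The type $t = rr^*$ and its powers are symmetric, and by finiteness some power $e$ is idempotent. Let $(a,b)$ and $(b,c)$ realise $e$, with $a \ind_{Fb} c$. Then $(a,c)$ realises $e$ too. As the language is binary, swapping $b$ and $c$ is an automorphism of $Fabc$. So $a \ind_{Fc} b$, and (Int) gives $a \ind_F b$. Thus all high powers of $t$ are independent over $F$. Hence the sequence $r, t, t^2, t^4, \dots$ contains a dependent type $u$ such that $uu^*$ is independent.

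Amalgamate points $a'_i$ over $Fx$, with $\tp(a'_i, x/F) = u$ for all $i$. They are pairwise independent over $F$, so $a'_i \ind_F a'_0 \cdots a'_{i-1}$. We may therefore identify $a'_i$ with $a_i$, and by Lemma \ref{l:amalg} we may regard $Ax$ as a one-point extension of $A$. Suppose that $x \ind_{F'} A$, where $F \sub F' \sub A$ is finite. For large $i$ we have $a_i \ind_F F'$, and hence $a_i \ind_F x$. This contradicts the choice of $u$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:list}]
Parts (i)--(iii) follow from Proposition \ref{p:loose} and Theorem \ref{t:main}(a).

The generic poset is primitive. In it, $X \ind_C Y$ means that whenever $x \in X$ and $y \in Y$ are equal or comparable, some point of $C$ lies weakly between them. This SIR is perfectly trivial. For (Int), suppose that $X \ind_B B'$ and $X \ind_{B'} B$, and let $x \leq b$ with $x \in X$ and $b \in BB'$. A minimal point $c \in BB'$ with $x \leq c \leq b$ lies in $B \cap B'$. The case $x \geq b$ is dual.

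By \cite[Lemma 3.4 and Proposition 3.7]{KSW25a}, every countably infinite poset $A$ has an $\Aut(A)$-invariant downward-closed subset $V$ such that either $V$ is not the downward closure of a finite set, or $A \sm V$ is not the upward closure of a finite set. In the first case, take the type of a point above $V$ and incomparable with $A \sm V$. In the second, take the type of a point below $A \sm V$ and incomparable with $V$. This type is invariant and not finitely based, so Theorem \ref{t:main}(b) applies.
\end{proof}

\section{The generic pocset} \label{s:poc}

Pocsets arise as the systems of half-spaces of median algebras (see \cite{Rol98}; we omit the least and greatest elements). Finite pocsets can be amalgamated by taking the transitive closure of the free amalgam. So they have a \Fr limit $M$, and this amalgam defines a SIR on the finite $*$-closed subsets of $M$, just as for posets.

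\begin{thm} \label{t:pocset}
The \Fr limit $M$ of the finite pocsets is not uniquely extensible. In fact, the countably infinite pocset $A$ which is an antichain has no uniquely extensive embedding into $M$.
\end{thm}
\begin{proof}
Suppose that the inclusion $A \sub M$ is uniquely extensive. Restriction from the setwise stabiliser of $A$ to $\Aut(A)$ is then a continuous bijective homomorphism of Polish groups, and so a homeomorphism. Let $x \in M$. For all but finitely many $a \in A$, the extension of the transposition $(a\ a^*)$ therefore fixes $x$. For such $a$, if $x < a$ then $x < a^*$, giving $x < a < x^*$, which is impossible. The case $x > a$ is dual. So each point of $M$ is comparable with only finitely many points of $A$.

Call a finite $*$-closed set $C$ \emph{full} if it contains every point of $A$ comparable with one of its points.

\textbf{Claim: if $C$ is full and $x_0 \notin C$, then $\tp(x_0/C)$ has a realisation $x \notin A$ which is incomparable with all of $A \sm C$.}

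Choose $u < x_0$ independent over $x_0x_0^*$ from the finitely many points of $A$ comparable with $x_0$ or $x_0^*$. Then no $a \in A$ satisfies $a \leq u$. In the same way, choose $v < x_0^*$ such that no $a \in A$ satisfies $a \leq v$. Put $C' = Cuu^*vv^*$, and let $F$ be the finite set of points of $A$ comparable with a point of $C'$. Let $x$ realise $\tp(x_0/C')$ with $xx^* \ind_{C'} F$.

Suppose that $x \leq a$ with $a \in A \sm C$. Then $u < a$, so $a \in F$, and so $x < c \leq a$ for some $c \in C'$. As $C$ is full, $c \notin C$. As $u < x$ and $v < x^*$, we have $c \neq u, v$. If $c$ is $u^*$ or $v^*$, then $a^* \leq u$ or $a^* \leq v$, which is also impossible. The same argument excludes $x^* \leq a$. As $A \sm C$ is $*$-closed, this proves the claim.

Consider the isomorphisms $C \to C'$ between full sets with $C \cap A = C' \cap A$ which are the identity on this intersection. They form a back-and-forth system. Indeed, to add a point $x$ to $C$, first add to both sides the finitely many points of $A$ equal to or comparable with $x$ or $x^*$. As $A$ is an antichain, both sets stay full, and the map extends by the identity. If $x \notin A$, the claim then provides an image for $x$.

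The claim with $C = \emp$ gives a point $x \notin A$ incomparable with all of $A$. The map swapping $x$ and $x^*$ belongs to the system, so it extends to a non-trivial automorphism of $M$ fixing $A$ pointwise. This is a contradiction.
\end{proof}

\end{document}
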